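\documentclass[11pt]{amsart}

\usepackage{amsthm, amsfonts, amssymb}
\usepackage[colorlinks]{hyperref}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prp}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\RP}{\mathcal{RP}}
\newcommand{\RB}{\mathcal{RB}}
\newcommand{\Au}{{A^\times}}
\newcommand{\tors}{{\rm Tor}_1^{\z}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\Lan}{\langle\!\langle}
\newcommand{\Ran}{\rangle\!\rangle}
\newcommand{\arr}{\rightarrow}
\newcommand{\larr}{\longrightarrow}
\newcommand{\SL}{{\rm SL}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\PSL}{{\rm PSL}}
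\newcommand{\diag}{{\rm diag}}

\begin{document}

\title[Point reflections and the refined Bloch-Wigner sequence]
{Point reflections and the refined Bloch-Wigner exact sequence in characteristic 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mirzaii and Torres P\'erez proved that $H_3(\SL_2(A),\z)$ is an extension of the refined Bloch group $\RB(A)$ by
$\tors(\mu(A),\mu(A))$ when $A$ is a local domain of characteristic $2$ with a sufficiently large residue field.
We give a short proof of their theorem in its general form. The main step is a cancellation of cubes under a point
reflection of $\R^n$.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For an algebraically closed field $F$ of characteristic zero, the theorem of Bloch and Wigner describes $H_3(\SL_2(F),\z)$ in
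terms of the Bloch group and the roots of unity of $F$ \cite{DS}. Suslin extended it to all infinite fields, with $K_3^{\rm ind}(F)$
in place of the homology group \cite{Sus}. To describe the homology group itself one has to keep track of square classes. For this
purpose Hutchinson introduced the refined Bloch group $\RB(A)$ and a complex
\[
0 \arr \tors(\mu(A),\mu(A)) \arr H_3(\SL_2(A),\z) \arr \RB(A) \arr 0.
\]
For an infinite field this complex is exact except possibly in the middle, where its homology is annihilated by $4$ \cite{H13}.
Local domains are treated in \cite{H17}, and Coronado and Hutchinson asked for an exact version \cite{CH}.

Mirzaii and Torres P\'erez showed that the complex is exact for local domains of characteristic $2$ with more than $64$ elements
in the residue field. They deduced this from a theorem on all rings that satisfy three conditions, recalled in Section~\ref{sec2}
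\cite[Theorem~6.1]{MT1}. In this paper we give a simpler proof of that theorem under the same conditions (Theorem~\ref{main}).

The proof in \cite{MT1} uses a spectral sequence, and most of it is spent on evaluating two differentials, $d^1_{2,2}$ and $d^2_{2,2}$,
on explicit cycles in the bar resolution. A third differential is obtained from calculations for $\GL_2$ made in \cite{M11}, \cite{M17},
and injectivity on the left is deduced from the Bloch-Wigner sequence of an algebraically closed field. The extension to $\PSL_2$ in
\cite{MT3} follows the same method. Related sequences, whose first term is the third homology of the group of monomial matrices, are
found in \cite{Sus}, \cite{MT2} and \cite{TP}.

We replace both bar calculations by one observation. Consider the group of transformations $y\mapsto \pm y+l$ of $\R^n$, where $l\in\z^n$.
In its homology, with suitable coefficients, the fundamental class of $\z^n$ is a sum of classes coming from subgroups of order two
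(Lemma~\ref{cubes}). Any $n$ diagonal matrices define a homomorphism from this group to $\SL_2(A)$. In characteristic $2$ the image of each
subgroup of order two fixes a line, and this forces its contribution to vanish. The cases $n=2$ and $n=3$ do the work of $d^1_{2,2}$ and
$d^2_{2,2}$. The calculations for $\GL_2$ are replaced by three bilinear expressions (Section~\ref{sec4}), and injectivity follows by
specializing to a finite field (Section~\ref{sec5}). We use no spectral sequence and no earlier Bloch-Wigner theorem. Beyond textbook group
homology, the proof of Theorem~\ref{main} quotes only the description of $H_3$ of an abelian group.

Several ingredients are not new. Sections~\ref{sec1} and~\ref{sec2} follow \cite{H13}, \cite{MT1} and \cite[\S1]{MT3}. The involutions used
in Section~\ref{sec3} and their fixed lines already occur in the cycles of \cite{MT1}, and Lemma~\ref{cubes} is proved by the standard method of
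equivariant cellular chains \cite[Chap.~VII]{Br}. The cochain $\phi_2$ of Section~\ref{sec4} is a form of a well-known expression in the
determinants of three vectors (see \cite{DZ}, \cite[\S3]{GK}). The transfer argument over a finite field is classical (compare the treatment of
finite fields in \cite{H13}).

\medskip
{\bf Notations.} Rings are commutative, with $1\neq 0$. We write $\mu(A)$ for the torsion subgroup of $\Au$, and put
\[
\mu_2(A):=\{a\in\Au: a^2=1\},\qquad \WW_A:=\{a\in\Au: 1-a\in\Au\}.
\]
The class of a unit $a$ in $\GG_A:=\Au/(\Au)^2$ is $\lan a\ran$, and $\Lan a\Ran$ stands for $\lan a\ran-1$ in $\RR_A:=\z[\GG_A]$.
Tensor products and exterior powers are taken over $\z$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The refined groups of Hutchinson}\label{sec1}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The $\RR_A$-module $\RP(A)$ has generators $[a]$, $a\in\WW_A$, and relators
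\begin{equation}\label{five}
[a]-[b]+\lan a\ran\bigg[\frac{b}{a}\bigg]-\lan a^{-1}-1\ran\bigg[\frac{1-a^{-1}}{1-b^{-1}}\bigg]
+\lan 1-a\ran\bigg[\frac{1-a}{1-b}\bigg],\qquad a,b,a/b\in\WW_A.
\end{equation}
Let $S^2_\z(\Au)$ be the quotient of $\Au\otimes\Au$ by the relations $a\otimes b=-\,b\otimes a$, with trivial action of $\GG_A$.
There are $\RR_A$-linear maps
\begin{align*}
\lambda_1&:\RP(A)\arr\RR_A, & [a]&\mapsto\Lan a\Ran\Lan 1-a\Ran,\\
\lambda_2&:\RP(A)\arr S^2_\z(\Au), & [a]&\mapsto a\otimes(1-a).
\end{align*}
The {\it refined scissors congruence group} and the {\it refined Bloch group} are
\[
\RP_1(A):=\ker\lambda_1,\qquad \RB(A):=\ker\lambda_1\cap\ker\lambda_2 .
\]

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The complex of lines in general position}\label{sec2}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Put $G:=\SL_2(A)$, and let $B$ and $T$ be its subgroups of upper triangular and of diagonal matrices. We identify $a\in\Au$ with
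$\diag(a,a^{-1})\in T$.

A {\it line} is a submodule $vA$ of $A^2$, where $v$ is a member of a basis. Let $X_n$ be the free abelian group on the tuples of lines
$(v_0A,\dots,v_nA)$ with $\det(v_i,v_j)\in\Au$ for all $i\neq j$. With the simplicial boundary $\partial$ and the usual augmentation, we get
a complex of $G$-modules $X_\bullet\arr\z$. It is {\it exact in dimension $<m$} if $X_m\arr\cdots\arr X_0\arr\z\arr0$ is exact.
The three conditions of \cite{MT1} are the following:
\begin{enumerate}
\item $\mu_2(A)=1$;
\item the complex $X_\bullet\arr\z$ is exact in dimension $<4$;
\item the inclusion $T\subseteq B$ induces isomorphisms $H_n(T,\z)\simeq H_n(B,\z)$ for $n=2,3$.
\end{enumerate}
The next result supplies examples. It is needed only for Corollary~\ref{local}.

\begin{prp}[Hutchinson]\label{hut}
Let $A$ be a local ring with residue field $k$.
\par {\rm (i)} The complex $X_\bullet\arr\z$ is exact in dimension $<m$ for every integer $m\leq |k|$.
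\par {\rm (ii)} Suppose that $A$ is a domain, and that $k$ is infinite or has characteristic $p$ and order $p^e$ with $(p-1)e>2n$.
Then $H_n(T,\z)\arr H_n(B,\z)$ is an isomorphism.
\end{prp}
\begin{proof}
These are \cite[Lemma~3.21]{H17} and \cite[Proposition~3.19]{H17}.
\end{proof}

Until the end of Section~\ref{sec4} we assume (1), (2) and (3). In particular $-1=1$ in $A$. For $a\in\Au$ put
\[
\infty:=e_1A,\qquad {\bf 0}:=e_2A,\qquad {\bf a}:=(e_1+ae_2)A,\qquad
w_a:=\begin{pmatrix}0&a^{-1}\\ a&0\end{pmatrix}\in G.
\]
The matrix $w_a$ has order two and acts on $T$ by inversion. It interchanges $\infty$ and ${\bf 0}$, and it fixes ${\bf a}$.

The generators of $X_0$ form one $G$-orbit, as do those of $X_1$. The stabilizers of $(\infty)$ and $(\infty,{\bf 0})$ are $B$ and $T$, so
Shapiro's lemma gives
\[
H_q(G,X_0)\simeq H_q(B,\z),\qquad H_q(G,X_1)\simeq H_q(T,\z).
\]
The lines that complete $(\infty,{\bf 0})$ to a generator of $X_2$ are the lines ${\bf a}$, and $c\in T$ acts on them by $a\mapsto c^{-2}a$.
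Hence $X_2$ is a free $G$-module by (1), and $(X_2)_G=\RR_A$. In the same way $(X_3)_G$ and $(X_4)_G$ are the free $\RR_A$-modules on
\[
[a]:=(\infty,{\bf 0},{\bf 1},{\bf a})\quad (a\in\WW_A),\qquad
[a,b]:=(\infty,{\bf 0},{\bf 1},{\bf a},{\bf b})\quad (a,b,a/b\in\WW_A),
\]
where $\lan c\ran$ acts through $\diag(1,c)$. If $d_{ij}:=\det(v_i,v_j)$, the orbits of $(v_0A,v_1A,v_2A)$ and of $(v_0A,\dots,v_3A)$ are
\[
\lan d_{01}d_{02}d_{12}\ran\qquad\text{and}\qquad \lan d_{01}d_{02}d_{12}\ran\bigg[\frac{d_{03}d_{12}}{d_{02}d_{13}}\bigg].
\]
Indeed, these expressions are $G$-invariant, depend only on the lines, and are correct for tuples that begin with $\infty,{\bf 0}$. Applying them
to the faces, we find that $\partial[a,b]$ is the element \eqref{five} and that
\[
\partial[a]=\lan 1-a\ran-\lan a(1-a)\ran+\lan a\ran-1=-\lambda_1([a]).
\]

Let $Z_{-1}:=\z$, and for $0\leq i\leq 2$ let $Z_i:=\partial X_{i+1}$. By (2) the sequences
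\[
0\arr Z_i\arr X_i\arr Z_{i-1}\arr 0\qquad (i=0,1,2)
\]
are exact, and $(Z_2)_G\simeq (X_3)_G/\partial (X_4)_G=\RP(A)$. Since $X_2$ is free, the connecting map for $i=2$ identifies $H_1(G,Z_1)$ with
$\ker\lambda_1=\RP_1(A)$. The cases $i=0$ and $i=1$ now give exact sequences
\begin{gather}
H_3(B,\z)\larr H_3(G,\z)\larr H_2(G,Z_0)\overset{\iota}{\larr}H_2(B,\z),\label{les0}\\
H_2(T,\z)\overset{j_2}{\larr}H_2(G,Z_0)\overset{\rho}{\larr}\RP_1(A)\larr H_1(T,\z)\overset{j_1}{\larr}H_1(G,Z_0).\label{les1}
\end{gather}
Here $j_q$ is induced by $T\subseteq G$ and the map $\z\arr Z_0$, $1\mapsto({\bf 0})-(\infty)$.

\begin{lem}\label{onto}
The map $\rho$ is surjective.
\end{lem}
\begin{proof}
Since ${\bf 0}=w_1\infty$, the composite of $j_1$ with $H_1(G,Z_0)\arr H_1(B,\z)\arr T$ sends $t\in T$ to $(w_1^{-1}tw_1)t^{-1}=t^{-2}$.
So $j_1$ is injective by (1).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
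\section{The group generated by point reflections}\label{sec3}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $n\geq2$ and $L:=\z^n$, and let $\Gamma:=L\rtimes\{\pm1\}$ be the group of transformations $y\mapsto\pm y+l$ of $\R^n$, $l\in L$.
Its elements outside $L$ are the {\it point reflections} $r_l:y\mapsto l-y$. The only fixed point of $r_l$ is $l/2$. Let $M$ be the
$\Gamma$-module $\z$ on which $L$ acts trivially and the point reflections act by $(-1)^{n+1}$.

\begin{lem}\label{cubes}
The image of $H_n(L,\z)\arr H_n(\Gamma,M)$ is contained in the sum of the images of the groups $H_n(\{1,r\},M)$, where $r$ runs over the point
reflections in $\Gamma$.
\end{lem}
\begin{proof}
Divide $\R^n$ into the cubes of side $1/2$ with vertices in $\frac12L$, and let $C_\bullet$ be the cellular chain complex. Each vertex has a
stabilizer of the form $\{1,r\}$. A cell of positive dimension has trivial stabilizer, because its centre is not in $\frac12L$. So, if $K$ is the
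kernel of the augmentation $C_0\arr\z$, then
\[
0\arr C_n\arr\cdots\arr C_1\arr K\arr0
\]
is a free resolution, both over $\Gamma$ and over $L$. It remains a free resolution after tensoring with $M$.

It follows that $H_{n-1}(L,K)$ is the group of cellular $n$-cycles of the torus $\R^n/L$. This group is generated by the sum of the $2^n$ positively
oriented cubes that fill $[-\frac12,\frac12]^n$. The map $r_0:y\mapsto -y$ matches these cubes in pairs. It multiplies orientations by $(-1)^n$ and
acts on $M$ by $(-1)^{n+1}$, so the two cubes of each pair cancel in $(C_n\otimes M)_\Gamma$. Therefore the map
$H_{n-1}(L,K)\arr H_{n-1}(\Gamma,K\otimes M)$ is zero.

By naturality, the image of $H_n(L,\z)$ is then killed by the connecting map in the exact sequence
\[
H_n(\Gamma,C_0\otimes M)\arr H_n(\Gamma,M)\arr H_{n-1}(\Gamma,K\otimes M).
\]
By Shapiro's lemma the first term is a direct sum of groups $H_n(\{1,r\},M)$, one for each orbit of vertices.
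\end{proof}

Recall that the Pontryagin product gives a map $\ext^nT\arr H_n(T,\z)$, which is an isomorphism for $n=2$ \cite[Chap.~V, Theorem~6.4]{Br}.

\begin{prp}\label{vanish}
{\rm (i)} The map $j_2$ is zero. Hence $\rho:H_2(G,Z_0)\arr\RP_1(A)$ is an isomorphism.
\par {\rm (ii)} The composite $\ext^3T\arr H_3(T,\z)\arr H_3(G,\z)$ is zero.
\end{prp}
\begin{proof}
Given $t_1,\dots,t_n\in T$, let $f:\Gamma\arr G$ be the homomorphism that sends the standard basis of $L$ to $t_1,\dots,t_n$ and $r_0$ to $w_1$.
Then $t_1\wedge\dots\wedge t_n$ lies in the image of $H_n(L,\z)\arr H_n(T,\z)$. For each point reflection $r$ we have $f(r)\in Tw_1$, so
$f(r)=w_a$ for some $a\in\Au$.

(i) Take $n=2$. The map $M\arr Z_0$, $1\mapsto({\bf 0})-(\infty)$, is equivariant along $f$, so it induces $H_2(\Gamma,M)\arr H_2(G,Z_0)$.
By Lemma~\ref{cubes}, to prove $j_2(t_1\wedge t_2)=0$ it suffices to show that each $H_2(\{1,r\},M)$ maps to zero. Since $f(r)=w_a$ fixes
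${\bf a}$, we have
\[
({\bf 0})-(\infty)=(1-w_a)\big(({\bf 0})-({\bf a})\big).
\]
Thus, over $\{1,r\}$, the map $M\arr Z_0$ factors through the map $M\arr\z[\{1,r\}]$, $1\mapsto 1-r$. A free module has no homology in degree $2$,
so $j_2=0$. The claim on $\rho$ follows from \eqref{les1} and Lemma~\ref{onto}.

(ii) Take $n=3$, so that $M$ is the trivial module. By Lemma~\ref{cubes} it suffices to show that $H_3(\{1,w_a\},\z)\arr H_3(G,\z)$ is zero.
Since $w_a$ fixes a line, $\{1,w_a\}$ is conjugate in $G$ to a subgroup $U$ of $B$. The projection $B\arr T$ is trivial on $U$ by (1), and it
induces an isomorphism on $H_3$ by (3). Hence $H_3(U,\z)\arr H_3(B,\z)$ is zero.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The refined Bloch group as a kernel}\label{sec4}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now compare the map $\iota$ of \eqref{les0} with $\lambda_2$. Let $F_q:=\z[G^{q+1}]$ be the standard resolution of $\z$ over $G$, with
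simplicial boundary $d$. The groups $D_{p,q}:=(X_p\otimes F_q)_G$ carry the commuting differentials $\partial$ and $d$.

Choose a generator $s(x)$ of every line $x$, taking $e_1$, $e_2$ and $e_1+ae_2$ for $\infty$, ${\bf 0}$ and ${\bf a}$. For $g\in G$, the vector
$s_g(x):=g\,s(g^{-1}x)$ also generates $x$, and $s_{hg}(hx)=h\,s_g(x)$. Two generators of a line differ by a unique unit, which we write as their
quotient. To use additive notation in $\Au$, we write $\ell(a)$ for $a$. Thus $\ell(ab)=\ell(a)+\ell(b)$, and $\ell(a)\otimes\ell(b)$ means
$a\otimes b$. To a generator $(x_0,\dots,x_p)\otimes(g_0,\dots,g_q)$ of $X_p\otimes F_q$ we attach, whenever the indices make sense, the
$G$-invariant quantities
\[
\Delta_{ij}:=\ell\big(\det(s_{g_0}(x_i),s_{g_0}(x_j))\big),\qquad
u_i:=\ell\bigg(\frac{s_{g_1}(x_i)}{s_{g_0}(x_i)}\bigg),\qquad
u_i':=\ell\bigg(\frac{s_{g_2}(x_i)}{s_{g_1}(x_i)}\bigg).
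\]
Omitting $g_0$ changes $\Delta_{ij}$ to $\Delta_{ij}+u_i+u_j$ and $u_i$ to $u_i'$. Omitting $g_1$ changes $u_i$ to $u_i+u_i'$.
Define homomorphisms $\phi_p:D_{p,2-p}\arr S^2_\z(\Au)$ on generators by
\[
\phi_0:=u_0\otimes u_0',\qquad \phi_1:=(\Delta_{01}+u_0)\otimes(u_1-u_0),\qquad
\phi_2:=(\Delta_{01}-\Delta_{02})\otimes(\Delta_{12}-\Delta_{02}).
\]

\begin{lem}\label{cochains}
We have $\phi_0d=0$, $\phi_0\partial=\phi_1d$ and $\phi_1\partial=\phi_2d$. Moreover, $\phi_2\partial$ is the composite
\[
D_{3,0}\larr(X_3)_G\larr\RP(A)\overset{\lambda_2}{\larr}S^2_\z(\Au).
\]
\end{lem}
\begin{proof}
The first identity holds because a bilinear map is a $2$-cocycle. On a generator of $D_{1,2}$, with $m=u_1-u_0$ and $m'=u_1'-u_0'$, we have
\begin{align*}
\phi_1d&=(\Delta_{01}+u_0+u_1+u_0')\otimes m'-(\Delta_{01}+u_0+u_0')\otimes(m+m')+(\Delta_{01}+u_0)\otimes m\\
&=u_1\otimes m'-u_0'\otimes m=u_1\otimes u_1'-u_0\otimes u_0'=\phi_0\partial.
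\end{align*}
On a generator of $D_{2,1}$, with $P=\Delta_{01}-\Delta_{02}$, $Q=\Delta_{12}-\Delta_{02}$, $m=u_1-u_0$ and $n=u_2-u_1$, we have
\begin{align*}
\phi_1\partial&=(\Delta_{12}+u_1)\otimes n-(\Delta_{02}+u_0)\otimes(m+n)+(\Delta_{01}+u_0)\otimes m\\
&=P\otimes m+(Q+m)\otimes n=(P-n)\otimes(Q+m)-P\otimes Q=\phi_2d.
\end{align*}
It follows that $\phi_2\partial d=\phi_1\partial\partial=0$, so $\phi_2\partial$ factors through $D_{3,0}/dD_{3,1}=(X_3)_G$. We may therefore
compute its value at $\lan a\ran[b]$ on $(\infty,{\bf 0},{\bf a},{\bf ab})\otimes(1)$. Put $\alpha=\ell(a)$, $\beta=\ell(b)$ and
$\gamma=\ell(1-b)$. For this generator
\[
\Delta_{01}=\Delta_{12}=\Delta_{13}=0,\qquad\Delta_{02}=\alpha,\qquad\Delta_{03}=\alpha+\beta,\qquad\Delta_{23}=\alpha+\gamma,
\]
and the four faces give
\[
\phi_2\partial=0+\beta\otimes(\gamma-\beta)+(\alpha+\beta)\otimes(\alpha+\beta)-\alpha\otimes\alpha
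=\beta\otimes\gamma=\lambda_2(\lan a\ran[b]).\qedhere
\]
\end{proof}

\begin{prp}\label{kernel}
The isomorphism $\rho$ maps $\ker\iota$ onto $\RB(A)$.
\end{prp}
\begin{proof}
Since $\phi_0d=0$, the map $\phi_0$ induces a homomorphism
\[
\theta:\ext^2T\simeq H_2(B,\z)\simeq H_2(G,X_0)\larr S^2_\z(\Au),
\]
where the first isomorphism comes from (3). The class $a\wedge b$ is represented by the cycle $(\infty)\otimes\big((1,a,ab)-(1,b,ab)\big)$, and
$s_c(\infty)=ce_1$ for $c\in T$. Hence $\theta(a\wedge b)=a\otimes b-b\otimes a$, and the composite of $\theta$ with the projection
$S^2_\z(\Au)\arr\ext^2T$ is multiplication by $2$. By (1), every finitely generated subgroup of $T$ is a direct sum of cyclic groups of infinite or
odd order, so its exterior square has no $2$-torsion. Passing to the direct limit, $\ext^2T$ has no $2$-torsion. Thus $\theta$ is injective.

Let $\xi\in H_2(G,Z_0)$. By the definition of the two connecting maps that make up $\rho$, there are $z_p\in D_{p,3-p}$, $p=1,2,3$, with
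$dz_1=\partial z_2$ and $dz_2=\partial z_3$, such that $\partial z_1$ represents $\xi$ and $z_3$ represents $\rho(\xi)$. By Lemma~\ref{cochains},
\[
\theta(\iota(\xi))=\phi_0(\partial z_1)=\phi_1(dz_1)=\phi_1(\partial z_2)=\phi_2(dz_2)=\phi_2(\partial z_3)=\lambda_2(\rho(\xi)).
\]
So $\iota(\xi)=0$ if and only if $\lambda_2(\rho(\xi))=0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The third homology of the roots of unity}\label{sec5}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For an abelian group $N$, the group $\Sigma_2'$ of order two acts on $\tors(N,N)$ by interchanging the two arguments, with the sign convention of
\cite[\S5]{MT1}.

\begin{prp}\label{H3}
There is an exact sequence, natural in the abelian group $N$,
\[
0\arr\ext^3N\arr H_3(N,\z)\arr\tors(N,N)^{\Sigma_2'}\arr0,
\]
whose first map is given by the Pontryagin product.
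\end{prp}
\begin{proof}
This is \cite[Lemma~5.5]{Sus}. See also \cite[\S6]{Bre}.
\end{proof}

If $N$ is finite cyclic, then $\ext^3N=0$, and $H_3(N,\z)$ and $\tors(N,N)$ both have order $|N|$. In this case we get a natural isomorphism
\begin{equation}\label{cyclic}
H_3(N,\z)\simeq\tors(N,N)^{\Sigma_2'}=\tors(N,N).
\end{equation}
The functor $\tors$ is additive and left exact in each variable. So inversion acts trivially on $H_3$ of a finite cyclic group, and an inclusion of
finite cyclic groups induces an injection on $H_3$.

\begin{lem}\label{inj}
If a ring $A$ of characteristic $2$ contains a finite field $k$ as a subring, then the map $H_3(k^\times,\z)\arr H_3(\SL_2(A),\z)$ induced by
$k^\times\subseteq T$ is injective.
\end{lem}
\begin{proof}
Homology commutes with direct limits, so we may assume that $A$ is a finitely generated $k$-algebra. Its quotient by a maximal ideal is then a finite
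field containing $k$, and it is enough to prove injectivity after passing to this quotient. So let $A$ be a finite field. Since
$H_3(k^\times,\z)\arr H_3(T,\z)$ is injective, it remains to consider $H_3(T,\z)\arr H_3(G,\z)$.

If $g\in G$ is not in $T\cup Tw_1$, then $T\cap gTg^{-1}$ fixes three distinct lines and is therefore trivial. By the double coset formula
\cite[Chap.~III, Proposition~9.5]{Br}, the composite of $H_3(T,\z)\arr H_3(G,\z)$ with the transfer to $T$ is thus the sum of the identity and the map
induced by conjugation by $w_1$. As $w_1$ acts on $T$ by inversion, this sum is multiplication by $2$. It is injective, because $H_3(T,\z)$ has odd order.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The refined Bloch-Wigner exact sequence}\label{sec6}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We can now prove \cite[Theorem~6.1]{MT1}.

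\begin{thm}[Mirzaii and Torres P\'erez]\label{main}
For every ring $A$ that satisfies the conditions {\rm (1)}, {\rm (2)} and {\rm (3)} of Section~\ref{sec2}, there is an exact sequence
\[
\tors(\mu(A),\mu(A))^{\Sigma_2'}\arr H_3(\SL_2(A),\z)\arr\RB(A)\arr0.
\]
If in addition $A$ is a domain, this is a short exact sequence
\[
0\arr\tors(\mu(A),\mu(A))\arr H_3(\SL_2(A),\z)\arr\RB(A)\arr0.
\]
\end{thm}
\begin{proof}
By (3) and Proposition~\ref{kernel}, the sequence \eqref{les0} yields the exact sequence
\[
H_3(T,\z)\arr H_3(G,\z)\arr\RB(A)\arr0.
\]
By Proposition~\ref{vanish}(ii), its first map factors through $H_3(T,\z)/\ext^3T$. By Proposition~\ref{H3}, this quotient is
$\tors(T,T)^{\Sigma_2'}=\tors(\mu(A),\mu(A))^{\Sigma_2'}$. This proves the first claim.

Let $A$ be a domain. It has characteristic $2$, so finitely many roots of unity generate a finite subring of $A$, which is a field. Hence $\mu(A)$ is
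the directed union of the cyclic groups $k^\times$, where $k$ runs over the finite subfields of $A$. Passing to the limit in \eqref{cyclic}, we get
\[
\tors(\mu(A),\mu(A))^{\Sigma_2'}=\tors(\mu(A),\mu(A))\simeq\varinjlim_k H_3(k^\times,\z).
\]
By the naturality in Proposition~\ref{H3}, the map from this group to $H_3(G,\z)$ is the limit of the maps of Lemma~\ref{inj}. It is therefore injective.
\end{proof}

\begin{cor}\label{local}
The sequence
\[
0\arr\tors(\mu(A),\mu(A))\arr H_3(\SL_2(A),\z)\arr\RB(A)\arr0
\]
is exact for every local domain $A$ of characteristic $2$ whose residue field has more than $64$ elements.
\end{cor}
\begin{proof}
Condition (1) holds because $a^2-1=(a-1)^2$ in $A$. The residue field is infinite or has order $2^e$ with $e>6$, so (2) and (3) hold by
Proposition~\ref{hut}. Now apply Theorem~\ref{main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bre}
L. Breen, On the functorial homology of abelian groups. J. Pure Appl. Algebra {\bf 142} (1999), 199--237.

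\bibitem{Br}
K. S. Brown, Cohomology of groups. Graduate Texts in Mathematics 87, Springer-Verlag, New York, 1982.

\bibitem{CH}
R. Cuitun Coronado, K. Hutchinson, Bloch groups of rings. arXiv:2201.04996.

\bibitem{DS}
J. L. Dupont, C.-H. Sah, Scissors congruences II. J. Pure Appl. Algebra {\bf 25} (1982), 159--195.

\bibitem{DZ}
J. L. Dupont, C. K. Zickert, A dilogarithmic formula for the Cheeger-Chern-Simons class. Geom. Topol. {\bf 10} (2006), 1347--1372.

\bibitem{GK}
A. B. Goncharov, O. Kislinskyi, Cluster construction of the second motivic Chern class. arXiv:2105.06426.

\bibitem{H13}
K. Hutchinson, A Bloch-Wigner complex for $\SL_2$. J. K-Theory {\bf 12} (2013), 15--68.

\bibitem{H17}
K. Hutchinson, The third homology of $\SL_2$ of local rings. J. Homotopy Relat. Struct. {\bf 12} (2017), 931--970.

\bibitem{M11}
B. Mirzaii, Bloch-Wigner theorem over rings with many units. Math. Z. {\bf 268} (2011), 329--346.

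\bibitem{M17}
B. Mirzaii, A Bloch-Wigner exact sequence over local rings. J. Algebra {\bf 476} (2017), 459--493.

\bibitem{MT1}
B. Mirzaii, E. Torres P\'erez, A refined Bloch-Wigner exact sequence in characteristic $2$. arXiv:2304.07443.

\bibitem{MT2}
B. Mirzaii, E. Torres P\'erez, A refined scissors congruence group and the third homology of $\SL_2$. arXiv:2307.08872.

\bibitem{MT3}
B. Mirzaii, E. Torres P\'erez, The third homology of projective special linear group of degree two. arXiv:2401.04341.

\bibitem{Sus}
A. A. Suslin, $K_3$ of a field and the Bloch group. Proc. Steklov Inst. Math. {\bf 183} (1991), 217--239.

\bibitem{TP}
E. Torres P\'erez, Remarks on the refined scissors congruence group and the third homology of $\SL_2$. arXiv:2608.08890.

\end{thebibliography}

\end{document}
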